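# Néel and dimer order-parameter fluctuations of the $s=1/2$ $XXZ$ chain to first order in the second-neighbor coupling: exact results for all planar anisotropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $T=0$ dynamic structure factor $S_{zz}(q,\omega)$ of the $s=1/2$ $XXZ$ chain with an isotropic next-nearest-neighbor ($nnn$) coupling $\Lambda$, exactly to first order in $\Lambda$, for all wave numbers and all anisotropies $-1<\Delta\le1$. Every transition rate equals that of an $XXZ$ chain with shifted anisotropy, multiplied by an explicit factor. Closed expressions follow for the infrared exponent, the spinon bandwidth, the correction to the Néel correlation amplitude, the two-spinon line shape ($\Delta\ge0$), and the discrete branches above the continuum ($\Delta<0$). The exponent and bandwidth also govern the dimer structure factor $S_{DD}(q,\omega)$. Near the free-fermion point we give both line shapes in elementary form and check the solution by an independent calculation.

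## I. Introduction

A second-neighbor exchange is the simplest way to frustrate a quantum antiferromagnet. In one dimension it shifts the balance between Néel and dimer fluctuations, and it destroys the integrability on which most exact results for spin dynamics rest. We consider the Hamiltonian

$$
H=\sum_l\left\{S_l^xS_{l+1}^x+S_l^yS_{l+1}^y+\Delta S_l^zS_{l+1}^z+\Lambda\,\mathbf S_l\cdot\mathbf S_{l+2}\right\}
\tag{I.1}
$$

in its spin-fluid phase, which surrounds the line $\Lambda=0$, $-1<\Delta\le1$ [1,2].

Yu, Müller and Viswanath [3] studied the $T=0$ dynamics of (I.1) by a numerical continued-fraction analysis for $|\Delta|,|\Lambda|\lesssim10^{-2}$. They obtained the infrared exponent, the bandwidth and the line shapes at $q=\pi$, and they found a discrete state above the continuum in $S_{zz}$. Their exponent and bandwidth agree with Haldane's continuum formulas [1], which are controlled only to first order in both couplings.

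Much more is known at $\Lambda=0$. The spectrum [4], the exponents [5], the correlation amplitudes [6], the edge singularities [7] and the two-spinon line shape [8,9] are available for arbitrary interaction strength. For $\Lambda\ne0$, the dynamics of the strongly interacting spin fluid has been studied mainly by numerical and variational methods (see, e.g., Ref. [10]).

Our starting point comes from the study of transport. An isotropic $nnn$ coupling leaves a set of approximately conserved quantities [11,12]. Surace and Motrunich [13] explained this by showing that, to first order and after a shift of $\Delta$, the coupling is a boost deformation in the sense of Refs. [14–16]. The operator identity (II.6) below is theirs, and the associated shift of momenta is known from Refs. [14,15]. Related transformations of Bethe vectors have been used for gauge-theory structure constants [17].

That identity does not by itself give a structure factor. The deformation turns $S^z_l$ into a multispin operator with a coefficient that grows with $l$. We show that all matrix elements of this operator are fixed by two continuity equations. The result is Eq. (II.15). To our knowledge, neither it nor its consequences in Sec. III have been obtained before.

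The relation between correlation functions in Sec. II B is proved for the infinite chain at every $T>0$. As usual in many-body perturbation theory, the $T=0$ coefficient of $\Lambda$ is taken to be the $T\to0$ limit of the coefficient at $T>0$. We evaluate it with the established Bethe-ansatz description of the $XXZ$ chain. Effects of order $\Lambda^2$, including line widths, are not determined.

## II. Spin and Dimer Fluctuations

The quantities of interest are

$$
S_{AA}(q,\omega)=\sum_l\int dt\,e^{i(\omega t-ql)}\left[\langle A_l(t)A_0\rangle-\langle A_0\rangle^2\right],
\tag{II.1}
$$

with $A_l=S_l^z$ or $A_l=D_l=S_l^+S_{l+1}^-+S_l^-S_{l+1}^+$. At $q=\pi$ they probe the Néel and dimer order parameters.

### A. Integrable reference Hamiltonian

Write $H=H_0+\Lambda\sum_l w_l$, where $H_0=\sum_lh_l$, $h_l$ is the $XXZ$ energy of the bond $(l,l+1)$, and $w_l=\mathbf S_{l-1}\cdot\mathbf S_{l+1}$. The energy current is $e_l=i[h_{l-1},h_l]$. We define

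$$
B_2=\sum_l(l+\tfrac12)h_l,\qquad B_3=\sum_l l\,e_l,\qquad Q_3=\sum_le_l,\qquad Q_4=i[Q_3,B_2].
\tag{II.2}
$$

Infinite sums act through their commutators with local operators. The charges $Q_3=i[H_0,B_2]$ and $Q_4$ commute with $H_0$ and with each other [18].

With $(J_x,J_y,J_z)=(1,1,\Delta)$ we have $[h_{l-1},h_l]=i\sum\epsilon_{abc}J_aJ_bS^a_{l-1}S^c_lS^b_{l+1}$. One more commutator gives

$$
\begin{aligned}
[h_{l-1},[h_{l-1},h_l]]&=y_l-\tfrac\Delta2w_l,\qquad [h_l,[h_l,h_{l-1}]]=y_{l-1}-\tfrac\Delta2w_l,\\
4y_l&\equiv(1+\Delta^2)h_l+\Delta(1-\Delta^2)S^z_lS^z_{l+1}.
\end{aligned}
\tag{II.3}
$$

Set $r_l=-[h_{l-1},[h_l,h_{l+1}]]$. The only nonzero commutators of $e_l$ with bond energies are

$$
\begin{aligned}
i[e_l,h_{l-2}]&=-r_{l-1},& i[e_l,h_{l-1}]&=y_l-\tfrac\Delta2w_l,\\
i[e_l,h_{l+1}]&=r_l,& i[e_l,h_l]&=-y_{l-1}+\tfrac\Delta2w_l.
\end{aligned}
\tag{II.4}
$$

Summing them with unit weights, and then with the weights of $B_2$, yields

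$$
i[H_0,e_l]=g_{l-1}-g_l,\qquad g_l\equiv r_l+y_l,\qquad Q_4=\sum_l\left(2r_l-2y_l+\tfrac\Delta2w_l\right).
\tag{II.5}
$$

Eliminating $r_l$ gives the identity of Ref. [13]:

$$
\frac\Delta2\sum_lw_l=Q_4+4\sum_ly_l-2\sum_lg_l.
\tag{II.6}
$$

For $\Delta\ne0$ we introduce

$$
\lambda=2\Lambda/\Delta,\qquad \Delta=\cos\gamma,\qquad \tilde\Delta=\cos\tilde\gamma=\Delta+2\Lambda(1-\Delta^2).
\tag{II.7}
$$

Up to terms of order $\Lambda^2$, Eq. (II.6) then reads

$$
H=H_{\rm ref}-2\lambda\sum_lg_l,\qquad
H_{\rm ref}=[1+\lambda(1+\Delta^2)]\,H_0(\tilde\Delta)+\lambda Q_4(\tilde\Delta).
\tag{II.8}
$$

The Hamiltonian $H_{\rm ref}$ has the eigenstates of the $XXZ$ chain with anisotropy $\tilde\Delta$. Results at $\Delta=0$ are obtained as limits.

### B. Transformation of correlation functions

*For local operators $A,A'$, any time $t$ and any $T>0$,*

$$
\langle A(t)A'\rangle_H=\langle\tilde A(t)\tilde A'\rangle_{H_{\rm ref}}+O(\Lambda^2),\qquad \tilde A=A-2i\lambda[B_3,A].
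\tag{II.9}
$$

Since $B_3$ is unbounded, we prove this with a cutoff. Let $f(l)=l$ for $|l|\le L$, let $f$ return linearly to zero at $|l|=2L$, and let it vanish beyond. Then $U=\exp[2i\lambda\sum_lf(l)e_l]$ is a unitary operator of finite support. By (II.5),

$$
UH_{\rm ref}U^\dagger=H_{\rm ref}-2\lambda\sum_l[f(l+1)-f(l)]\,g_l+O(\lambda^2).
$$

Correlation functions of $A,A'$ for this Hamiltonian equal those of $U^\dagger AU$, $U^\dagger A'U$ for $H_{\rm ref}$. Once $L$ is large compared with the supports of $A$ and $A'$, these operators are $\tilde A,\tilde A'$ to first order.

At first order, $UH_{\rm ref}U^\dagger$ differs from $H$ only by terms $g_l$ with $|l|\ge L$ and coefficients bounded by $4|\lambda|$. The linear response of $\langle A(t)A'\rangle$ to one such term is

$$
-\int_0^{1/T}\!d\tau\,\langle g_l(-i\tau);A(t)A'\rangle+i\int_0^t\!ds\,\langle[g_l(s),A(t)]A'\rangle,
$$

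where the semicolon denotes the connected part. For finite-range chains, local operators stay localized up to exponential tails at every complex time. Gibbs states at $T>0$ cluster exponentially and depend analytically on the couplings [19]. Both terms therefore decay exponentially in $|l|$, and their sum over $|l|\ge L$ vanishes as $L\to\infty$. This proves (II.9).

### C. Spin transition rates

Let $\phi_l=\sum_{m\le l}S^z_m$, so that $S^z_l=\phi_l-\phi_{l-1}$. Only its commutators are needed. It commutes with every bond energy except $h_l$. Define

$$
\begin{aligned}
j_l&=-i[H_0,\phi_l]=S_l^xS_{l+1}^y-S_l^yS_{l+1}^x,\\
j^{(3)}_l&=-i[Q_3,\phi_l]=i[h_{l-1},j_l]-i[h_{l+1},j_l].
\end{aligned}
$$

The two terms of $j_l^{(3)}$ come from $e_l$ and $e_{l+1}$. In $B_3$ they carry the weights $l$ and $l+1$, so that

$$
X_l\equiv-i[B_3,\phi_l]=(l+\tfrac12)j^{(3)}_l-\tfrac i2[h_{l-1}+h_{l+1},j_l].
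$$

A two-site calculation gives $i[h_l,j_l]=\frac12(S^z_l-S^z_{l+1})$ for every $\Delta$. Hence

$$
X_l=(l+\tfrac12)j^{(3)}_l-\tfrac i2[H_0,j_l]+\tfrac14(S^z_l-S^z_{l+1}),\qquad
\tilde S^z_l=S^z_l+2\lambda(X_l-X_{l-1}).
\tag{II.10}
$$

This is the decisive step: $X_l$ contains only the spin density and its currents.

Let $|n\rangle$ be an eigenstate of the $XXZ$ chain with anisotropy $\tilde\Delta$. Its momentum $P\neq0$, energy $E$ and charges $Q_3,Q_4$ are measured from the ground state. Write $\langle n|S^z_l|0\rangle=e^{-iPl}F_n$ and set

$$
\varphi_l=\frac{iF_n\,e^{-iP(l+1/2)}}{2\sin(P/2)},\qquad\text{so that}\qquad \varphi_l-\varphi_{l-1}=e^{-iPl}F_n.
$$

The continuity equations $i[H_0,S^z_l]=j_{l-1}-j_l$ and $i[Q_3,S^z_l]=j^{(3)}_{l-1}-j^{(3)}_l$ imply

$$
\langle n|j_l|0\rangle=-iE\varphi_l,\qquad \langle n|j^{(3)}_l|0\rangle=-iQ_3\varphi_l.
\tag{II.11}
$$

Inserting these into (II.10), we find

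$$
\langle n|X_l|0\rangle=\left[-iQ_3(l+\tfrac12)-\tfrac12E^2+\sin^2(P/2)\right]\varphi_l.
\tag{II.12}
$$

The term proportional to $l+\frac12$ shifts the momentum, and (II.8) shifts the energy:

$$
\tilde P=P+2\lambda Q_3,\qquad \tilde E=[1+\lambda(1+\Delta^2)]E+\lambda Q_4.
\tag{II.13}
$$

Taking the difference between the bonds $l$ and $l-1$ gives, to first order,

$$
\langle n|\tilde S^z_l|0\rangle=e^{-i\tilde Pl}F_n\,\frac{\sin(\tilde P/2)}{\sin(P/2)}\left[1-\lambda E^2+2\lambda\sin^2(P/2)\right].
\tag{II.14}
$$

For the elementary excitations $|Q_4|/E$ is bounded [see (III.1)]. Thus $\tilde E$ stays positive at small $\Lambda$, and $|0\rangle$ is also the ground state of $H_{\rm ref}$. Equations (II.9) and (II.14) now give our main result:

$$
\boxed{\begin{aligned}
S_{zz}(q,\omega)&=(2\pi)^2\sum_n|F_n|^2R_n\,\delta(q-\tilde P)\,\delta(\omega-\tilde E)+O(\Lambda^2),\\
R_n&=1+2\lambda\left[Q_3\cot(P/2)-E^2+2\sin^2(P/2)\right].
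\end{aligned}}
\tag{II.15}
$$

It covers states with any number of spinons and bound complexes. The expansion is meant at fixed $l$ and $t$, that is, in the sense of distributions in $q$ and $\omega$. We follow the custom of keeping first-order shifts inside band edges and exponents.

### D. Dimer transition rates

For any operator $A_l$ on the bond $(l,l+1)$,

$$
\tilde A_l=A_l-2i\lambda(l+\tfrac12)[Q_3,A_l]-2i\lambda\sum_m(m-l-\tfrac12)[e_m,A_l].
\tag{II.16}
$$

The second term produces the same shift $P\to\tilde P$. The third is a local, translation-covariant correction. Therefore $S_{DD}$ has the form (II.15) with the same $\tilde P$ and $\tilde E$, and only the weights differ.

The weights are again explicit for a dimer operator built from the bond energy. For $A_l=h_l$, Eq. (II.4) gives

$$
i\sum_m(m-l-\tfrac12)[e_m,h_l]=-\tfrac32(r_{l-1}+r_{l+1})+\tfrac12(y_{l-1}+y_{l+1})-\tfrac\Delta4(w_l+w_{l+1}).
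$$

In a matrix element at $P=\pi$ this reduces to $3g_l-4y_l$. Since $[H_0,[H_0,h_l]]=2g_l-g_{l-1}-g_{l+1}$, we may replace $g_l$ by $E^2h_l/4$. Now use (II.3) for $y_l$. At $q=\pi$, the matrix element of $h_l-(\tilde\Delta-\Delta)S^z_lS^z_{l+1}$ equals that of the energy density of $H_0(\tilde\Delta)$, multiplied by

$$
1+2\lambda(1+\Delta^2)-\tfrac32\lambda E^2.
\tag{II.17}
$$

At $\Delta=1$ this operator is the isotropic dimer operator $\mathbf S_l\cdot\mathbf S_{l+1}$. For $D_l$ itself we have a closed line shape only at weak coupling (Sec. III E).

## III. Results and Interpretation

The elementary excitations of the $XXZ$ chain are spinons with

$$
E=v_0\sin p,\qquad v_0=\frac{\pi\sin\gamma}{2\gamma},\qquad 0<p<\pi,
$$

and, for $\Delta<0$, their bound states [4]. The charges are additive. Since $B_2$ generates translations in rapidity [18], an excitation with dispersion $E(p)$ carries

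$$
Q_3=E\,\partial_pE,\qquad Q_4=E\,\partial_p(E\,\partial_pE).
\tag{III.1}
$$

Eliminating the old momentum from (II.13), we obtain the new dispersion

$$
\tilde E(p)=E+\lambda E\left[1+\Delta^2+E\,\partial_p^2E-(\partial_pE)^2\right],
\tag{III.2}
$$

where $E(p)$ is taken at anisotropy $\tilde\Delta$.

### A. Spin velocity and bandwidth

For a spinon, $E\,\partial_p^2E-(\partial_pE)^2=-v_0^2$. The dispersion therefore remains a pure sine, $\tilde E=v\sin p$. Using $v_0(\tilde\gamma)=v_0[1-2\Lambda\Delta+4\Lambda v_0/\pi]$, we find

$$
v=v_0\left[1+2\Lambda\left(\frac{1-v_0^2}{\Delta}+\frac{2v_0}{\pi}\right)\right]+O(\Lambda^2).
\tag{III.3}
$$

The two-spinon continuum of both structure factors has the boundaries

$$
\omega_L=v|\sin q|,\qquad \omega_U=2v\sin(q/2),\qquad 0<q<2\pi.
\tag{III.4}
$$

The relation $\omega_0=2v$ between the bandwidth at $q=\pi$ and the spin velocity was tested numerically in Ref. [3]. It thus holds to first order in $\Lambda$ for every $\Delta$. For the Heisenberg chain,

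$$
v=\frac\pi2\left[1-\left(\frac{\pi^2}2-4\right)\Lambda\right]+O(\Lambda^2).
$$

### B. Infrared exponent and correlation amplitude

At low energy near $P=\pi$, every excitation lies on a linear part of its dispersion. Then $Q_3=v_0^2(P-\pi)$, $Q_4=v_0^2E$ and $R_n\to1+4\lambda$. The mapping (II.15) only rescales $q-\pi$, $\omega$ and the intensity, so the exponents are those of the reference chain [5].

The same holds for $S_{DD}$. The local correction in (II.16) has the symmetries of $D_l$, whose staggered part already contains the leading scaling operator with those symmetries. Writing $S_{zz}(\pi,\omega)\sim\omega^{\beta_z}$ and $S_{DD}(\pi,\omega)\sim\omega^{\beta_D}$, we have $\beta_z=\beta_D=\eta-2$ with

$$
\eta=\frac{\pi}{\pi-\tilde\gamma}+O(\Lambda^2)=\frac{\pi}{\pi-\gamma}-\frac{2\pi\sin\gamma}{(\pi-\gamma)^2}\,\Lambda+O(\Lambda^2).
\tag{III.5}
$$

For $|\Delta|<1$, the staggered part of $\langle S^z_lS^z_0\rangle$ is $(-1)^lA_zl^{-\eta}$. Distances are rescaled by $1+2\lambda v_0^2$ and intensities by $1+4\lambda$. Hence

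$$
A_z(\Delta,\Lambda)=A_z(\tilde\Delta,0)\left[1+\frac{4\Lambda}{\Delta}\left(2-\eta v_0^2\right)\right]+O(\Lambda^2),
\tag{III.6}
$$

where $A_z(\Delta,0)$ is the known $XXZ$ amplitude [6].

The table compares the exact slopes at $\Lambda=0$ with the continuum formulas $\eta=2\sqrt{(\pi-8\Lambda)/(\pi+4\Delta)}$ and $v=1+2\Delta/\pi-4\Lambda/\pi$ used in Refs. [1,3].

| $\Delta$ | $-1/2$ | $0$ | $1/2$ | $1$ |
|---|---|---|---|---|
| $\partial_\Lambda\eta$, exact | $-4.96$ | $-2.55$ | $-1.24$ | $0$ |
| $\partial_\Lambda\eta$, continuum | $-4.22$ | $-2.55$ | $-1.99$ | $-1.69$ |
| $\partial_\Lambda v$, exact | $-0.96$ | $-1.27$ | $-1.42$ | $-1.47$ |
| $\partial_\Lambda v$, continuum | $-1.27$ | $-1.27$ | $-1.27$ | $-1.27$ |

Both ends of the range provide checks. At $\Delta=1$ the exponent is unchanged, as rotational symmetry requires. For $\Delta\to-1$, Eqs. (III.3) and (III.5) give the factor $1-2\Lambda$ for both $v$ and $\eta$. This agrees with spin-wave theory, in which both are proportional to the square root of the stiffness $1-4\Lambda$.

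### C. Two-spinon line shape

For $\Lambda=0$ and $0\le\Delta\le1$, the two-spinon part of $S_{zz}$ is $M_\gamma(b)/\sqrt{\omega_U^2-\omega^2}$ inside the continuum [9]. Here $\xi=\pi/\gamma-1$ and

$$
\zeta\equiv\tanh\frac b2=\sqrt{\frac{\omega_U^2-\omega^2}{\omega_U^2-\omega_L^2}},\qquad
M_\gamma(b)=\frac{(1+1/\xi)^2\,e^{-I_\xi(b)}}{\cosh(b/\xi)+\cos(\pi/\xi)},
\tag{III.7}
$$

$$
I_\xi(b)=\int_0^\infty\frac{ds}{s}\,\frac{\sinh[(\xi+1)s]}{\sinh\xi s}\;\frac{\cosh2s\,\cos(2bs/\pi)-1}{\cosh s\,\sinh2s}.
$$

The square root $\sqrt{\omega_U^2-\omega^2}$ is the Jacobian from $(p_1,p_2)$ to $(q,\omega)$. The variable $b$ is the modulus of the difference of the rapidities $\ln\tan(p_i/2)$. The weight of a spinon pair is thus proportional to $M_\gamma(b)\,dp_1dp_2$.

Put $P=p_1+p_2$ and $d=(p_1-p_2)/2$. Then $E=2v_0\sin(P/2)\cos d$ and $Q_3=v_0^2\sin P\cos2d$, so that

$$
R_n=1+4\lambda v_0^2\cos P\cos2d+4\lambda(1-v_0^2)\sin^2(P/2).
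$$

The new momenta are $\tilde p_i=p_i+\lambda v_0^2\sin2p_i$. This has two effects:

1. The measure changes by $d\tilde p_1d\tilde p_2=(1+4\lambda v_0^2\cos P\cos2d)\,dp_1dp_2$, which cancels the second term of $R_n$.
2. Each rapidity moves by $2\lambda v_0^2\cos p_i$. Since $|\cos p_1-\cos p_2|=2\zeta\sin^2(P/2)$, the old rapidity difference exceeds the new one by $4\lambda v_0^2\,\zeta\sin^2(P/2)$.

With $b$ and $\zeta$ now defined by (III.7) from the renormalized boundaries (III.4), we arrive at

$$
S^{(2)}_{zz}(q,\omega)=\frac{M_{\tilde\gamma}(b)+\dfrac{8\Lambda}{\Delta}\sin^2\dfrac q2\left[(1-v_0^2)M_\gamma(b)+v_0^2\,\zeta\,\partial_bM_\gamma(b)\right]}{\sqrt{\omega_U^2-\omega^2}}+O(\Lambda^2).
\tag{III.8}
$$

For $\Delta>0$ we have $M\propto b^2$ at the upper boundary, and $M\propto e^{(1-\eta/2)b}$ at the lower one (up to a logarithmic correction at $\Delta=1$). Relative to $M_{\tilde\gamma}$, the numerator of (III.8) is multiplied by

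$$
1+\frac{8\Lambda}{\Delta}\sin^2\frac q2\quad(\omega\to\omega_U),\qquad
1+\frac{4\Lambda}{\Delta}(2-\eta v_0^2)\sin^2\frac q2\quad(\omega\to\omega_L).
$$

For the Heisenberg chain at $q=\pi$ these factors are $1+8\Lambda$ and $1-(\pi^2-8)\Lambda$. Frustration thus moves spectral weight from low frequencies toward the band edge.

### D. Discrete branches

For $\Delta<0$ the $XXZ$ chain has one bound state for each integer $m\ge1$ with $u_m(\gamma)\equiv\pi-m\pi(\pi-\gamma)/\gamma>0$ [4]. With $\sigma=\sin^2(q/2)$ and $Y=\tan(u_m/2)$, its dispersion is

$$
\Omega\equiv E^2=4v_0^2(\sigma+Y^2\sigma^2).
$$

By (III.2), the change in $\Omega$ is $2\lambda(1+\Delta^2)\Omega+\lambda\Omega^2\partial_q^2\ln\Omega$. Direct differentiation gives

$$
\Omega^2\partial_q^2\ln\Omega=-2v_0^2\Omega-16v_0^4\sigma^3Y^2(1+Y^2).
$$

The terms proportional to $\Omega$ reproduce the renormalization of $v$. The remaining term is a $q$-dependent shift of $u_m$. To first order in $\Lambda$ at fixed $\Delta<0$,

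$$
\begin{aligned}
\omega_m^2(q)&=\omega_U^2+4v^2\sin^4\frac q2\,\tan^2\frac{\tilde u_m(q)}2,\\
\tilde u_m(q)&=u_m(\tilde\gamma)-\frac{8\Lambda v_0^2}{\Delta}\,\sin^2\frac q2\,\tan\frac{u_m(\gamma)}2.
\end{aligned}
\tag{III.9}
$$

The weight $Z_m$ of such a line at $q=\pi$ is its $XXZ$ weight multiplied by $R_n\,dP/d\tilde P$. There $Q_3=0$ and $\partial_PQ_3=-v_0^2(1+2Y^2)$, so that

$$
Z_m(\Delta,\Lambda)=Z_m(\tilde\Delta,0)\left[1-\frac{4\Lambda}{\Delta}\left(3v_0^2+2v_0^2Y^2-2\right)\right]+O(\Lambda^2).
\tag{III.10}
$$

For $-1/2\le\Delta<0$ only the branch $m=1$ exists. It is the one seen in Ref. [3], and its absence from $S_{DD}$ follows from symmetry. A rotation of all spins by $\pi$ about the $x$ axis leaves $H$, $B_3$ and $D_l$ invariant and reverses $S^z_l$. The two structure factors therefore involve states of opposite parity.

### E. Weak-coupling line shapes

We now turn to the regime of Ref. [3]. For small $\Delta$ we have $\xi=1+4\Delta/\pi$ and $v_0=1+2\Delta/\pi$. Expanding (III.7) with the help of

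$$
\int_0^\infty\frac{\cosh s\,\cos as-1}{\sinh^2s}\,ds=1-\frac{\pi a}2\tanh\frac{\pi a}2
$$

gives $M_\gamma=2[1+(2\Delta/\pi)\,b\,(2-\zeta^2)/\zeta]$. The pole at $\Delta=0$ in (III.8) cancels. At $q=\pi$, where $\zeta=\sqrt{1-(\omega/2v)^2}$, we obtain inside the band

$$
S_{zz}(\pi,\omega)=\frac1{v\zeta}\left\{1+\frac{2b}{\pi\zeta}\left[\Delta(2-\zeta^2)-2\Lambda(2-\zeta^2-2\zeta^4)\right]-\frac{16\Lambda}{\pi}\zeta^2\right\}.
\tag{III.11}
$$

This can be checked without any use of integrability. In the fermion representation the interaction is

$$
\sum_l\left[\Delta n_ln_{l+1}+\Lambda n_ln_{l+2}-\Lambda n_{l+1}(c_l^\dagger c_{l+2}+{\rm h.c.})\right].
$$

For pairs of total momentum $K$ and relative momenta $\kappa,\kappa'$, its antisymmetrized vertex is

$$
W=4\sin\kappa\sin\kappa'\left[\Delta+2\Lambda\cos K+4\Lambda\cos\kappa\cos\kappa'\right].
\tag{III.12}
$$

Together with the one-body terms, the Hartree–Fock self-energy gives the band $-v\cos k$ with $v=1+2\Delta/\pi-4\Lambda/\pi$.

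Consider the scattering of a particle-hole pair $(k+\pi,k)$ into $(k'+\pi,k')$. Then $K=k+k'+\pi$, $\kappa=(\pi+k-k')/2$ and $\kappa'=(\pi-k+k')/2$. With $c=\cos k$ and $s=\sin k$, the parts of $W$ that are even or odd in both $k$ and $k'$ are

$$
\begin{aligned}
W_{\rm even}&=2\Delta(1+cc')-4\Lambda\left(cc'+2c^2+2c'^2-1-2c^2c'^2\right),\\
W_{\rm odd}&=2ss'(\Delta+2\Lambda+4\Lambda cc').
\end{aligned}
$$

To first order, the structure factor is $-2\,{\rm Im}\,\chi$, where

$$
\chi=\int d\mu\,a^2-\iint d\mu\,d\mu'\,a\,W\,a',\qquad
d\mu=\frac{dk}{2\pi}\,\frac{{\rm sgn}\,c}{\omega-2vc+i0}.
$$

The form factor is $a=1$ for $S^z$ and $a=2s$ for $D$. In units $v=1$ and with $x=\omega/2$, the moments $\Pi_n=\int d\mu\,c^n$ are

$$
\Pi_0=-\frac{b+i\pi}{2\pi\zeta},\qquad \Pi_1=x\Pi_0,\qquad \Pi_2=x^2\Pi_0-\frac1\pi,\qquad \Pi_3=x\Pi_2.
$$

The vertex correction for $S^z$ is therefore

$$
-2\Delta(1+x^2)\Pi_0^2+4\Lambda\left[(2-\zeta^2-2\zeta^4)\Pi_0^2-\frac{4\zeta^2}{\pi}\Pi_0\right]+\text{a real term}.
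$$

Its imaginary part reproduces (III.11) term by term. For $D$, the correction is $-8(\Delta+2\Lambda+4\Lambda x^2)(\zeta^2\Pi_0+1/\pi)^2$, which gives

$$
S_{DD}(\pi,\omega)=\frac{2\zeta}{v}\left\{1+\frac2\pi\left(\Delta+6\Lambda-4\Lambda\zeta^2\right)(b\zeta-2)\right\}.
\tag{III.13}
$$

Equations (III.11) and (III.13) are the first-order analytic forms of the line shapes reconstructed numerically in Ref. [3]. Both contain the infrared logarithm belonging to $\beta=-4(\Delta+2\Lambda)/\pi$. The dimer line shape keeps its square-root edge.

Finally, the weak-coupling limit of (III.9) is

$$
\tilde u_1(q)=-4(\Delta+2\Lambda\cos q).
\tag{III.14}
$$

We have derived this for $|\Lambda|\ll|\Delta|$. Its extension to $|\Lambda|\sim|\Delta|$ rests on the standard summation of leading edge singularities [7] and is not among our exact results. At the upper boundary the particle and the hole have $K=\pi$ and $\kappa=\kappa'=q/2$. The vertex is then $W_q=4\sin^2(q/2)(\Delta+2\Lambda\cos q)$, and the ladder sum is

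$$
\chi\simeq\left[\sqrt{\omega^2-\omega_U^2}+W_q\right]^{-1}.
$$

It has a pole above the continuum when $\Delta+2\Lambda\cos q<0$. The position of the pole agrees with (III.9) and (III.14), and its residue $2(2\Lambda-\Delta)$ at $q=\pi$ agrees with (III.10).

At this level the discrete branch occupies only part of the Brillouin zone if $|\Delta|<2|\Lambda|$. At $q=\pi$ it exists for $\Delta<2\Lambda$, which is also the condition for a compressed band. In terms of the angle defined by $(\Delta,\Lambda)\propto(\cos\theta,\sin\theta)$, this is $26.6^\circ<\theta<206.6^\circ$. It accounts for the range $30^\circ\lesssim\theta\lesssim210^\circ$ reported in Ref. [3].
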